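\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=28mm]{geometry}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathscr O}
\DeclareMathOperator{\Cr}{Cr}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\rr}{r}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ord}{ord}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\renewcommand\labelenumi{\textup{(\roman{enumi})}}

\title{Conjugacy classes of $2$-elementary subgroups of rank six\\ in the space Cremona group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify up to conjugacy the subgroups $(\ZZ/2\ZZ)^6$ of the space Cremona group. For every $n$, we also determine when two actions of $(\ZZ/2\ZZ)^{2n}$ on rationally connected $n$-folds are birationally conjugate.
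\end{abstract}

\section{Introduction}

The ground field $\Bbbk$ is algebraically closed of characteristic $0$, and $\Cr_n(\Bbbk)=\Bir(\PP^n)$ is the Cremona group. A group $G\simeq(\ZZ/2\ZZ)^r$ is called \emph{$2$-elementary} of rank $\rr(G)=r$. Beauville \cite{B07} proved that such a subgroup of $\Cr_2(\Bbbk)$ has rank at most $4$, and he found the conjugacy classes of those of rank $4$. Prokhorov extended the first of these results to dimension three.

\begin{theorem}[\cite{P14}]
A $2$-elementary group of birational automorphisms of a rationally connected threefold has rank at most $6$. Rank $6$ occurs in $\Cr_3(\Bbbk)$.
\end{theorem}

The classification of the actions of rank $6$ was left open in \cite{P14}. Koll\'ar and Zhuang \cite{KZ}, using methods of Haution \cite{H}, later proved the sharp bound $\rr(G)\le 2n$ in every dimension $n$. Loginov \cite{L} determined up to isomorphism all finite abelian groups acting on rationally connected threefolds, and classified the actions of the four among them that do not embed into $\Cr_3(\mathbb C)$. These results do not describe the conjugacy classes of $(\ZZ/2\ZZ)^6$. We find them here.

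To state the answer we need a construction. Let $F\supset\Bbbk$ be a field and let $m\ge1$. A \emph{block} over $F$ is an intersection of $m$ diagonal quadrics
\[
Q=\{a_0x_0^2+\dots+a_{2m}x_{2m}^2=0\}\subset\PP^{2m}_F,\qquad a_i\in F^m,
\]
such that $|T|<2\rk T$ for every non-empty subfamily $T$ of the $a_i$ with $\rk T<m$. It is a terminal Fano variety of dimension $m$ (Lemma~\ref{block}). For $m=1$ it is a smooth conic, and for $m=2$ a smooth quartic del Pezzo surface. For $m=3$ the condition says that the $a_i$ give seven distinct points of $\PP^2$, no four of them collinear.

A \emph{tower} of type $(m_1,\dots,m_s)$ is built as follows. Put $L_0=F_0=\Bbbk$. For $j=1,\dots,s$ choose a block $Q_j$ of dimension $m_j$ over $F_{j-1}$. Let $L_j$ be the function field of $Q_j\otimes L_{j-1}$, with generic point $(1:x_{j,1}:\dots:x_{j,2m_j})$, and let $F_j$ be generated over $F_{j-1}$ by the $x_{j,i}^2$. Then $L=L_s$ has transcendence degree $n=\sum m_j$. The sign changes of the $x_{j,i}$ form a group $G\simeq(\ZZ/2\ZZ)^{2n}$ of automorphisms of $L$, and $F_j=L_j^G$.

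The following \emph{modifications} do not change the pair $(L,G)$:
\begin{itemize}
\item[(a)] permuting the homogeneous coordinates of $Q_j$ and multiplying them by non-zero $G$-eigenfunctions from $L_{j-1}$;
\item[(b)] interchanging $Q_j$ and $Q_{j+1}$, when $Q_{j+1}\subset\PP^{2m_{j+1}}$ is defined over $F_{j-1}$.
\end{itemize}
After a modification, the equations are rewritten in the new coordinates. Two towers are \emph{equivalent} if they are connected by a chain of modifications. We can now state the main theorem.

\begin{theorem}\label{main}
The conjugacy classes of $2$-elementary subgroups of rank $6$ in $\Cr_3(\Bbbk)$ correspond bijectively to the equivalence classes of three-dimensional towers whose last block satisfies one of the following conditions.
\begin{itemize}
\item[\textup{(C)}] $Q_s$ is a conic, and it has a point over $L_{s-1}$.
\item[\textup{(D)}] $Q_s$ is a surface, and at least two of the five elements $\delta_i=\prod_{l\ne i}\det(a_i,a_l)$ are squares in $L_{s-1}$.
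\item[\textup{(F)}] $Q_s$ is a threefold, and its net of quadrics is spanned by quadrics of rank $4$.
\end{itemize}
The field of any other three-dimensional tower is not rational.
\end{theorem}

The conjugacy problem can be solved in every dimension. We call $G\subset\Bir(Y)$ and $G'\subset\Bir(Y')$ \emph{conjugate} if some birational map $Y\dashrightarrow Y'$ carries $G$ to $G'$.

\begin{theorem}\label{general}
The conjugacy classes of $2$-elementary groups $G\subset\Bir(Y)$ of rank $2n$, where $Y$ is rationally connected of dimension $n$, correspond bijectively to the equivalence classes of $n$-dimensional towers.
\end{theorem}

\begin{corollary}\label{cor}
Such a group $G$ is its own centralizer in $\Bir(Y)$, and its normalizer is finite. The unordered partition $n=m_1+\dots+m_s$ is a conjugacy invariant, and every partition of $n$ arises from a subgroup of $\Cr_n(\Bbbk)$.
\end{corollary}

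For $n\ge4$ we do not determine which towers are rational.

The paper is organized as follows. Blocks are discussed in Sect.~\ref{s-prel}. In Sect.~\ref{s-euler} we attach to an action of rank $2n$ a finite set of divisors which appear on every terminal model. With their help we show in Sects.~\ref{s-fano} and \ref{s-mmp} that the action comes from a tower, and in Sect.~\ref{s-conj} that this tower is unique up to equivalence. This gives Theorem~\ref{general}. Rationality is studied in Sect.~\ref{s-rat}. Theorem~\ref{main} follows from Theorem~\ref{general} and Propositions~\ref{caseC}, \ref{caseD} and \ref{caseF}.

\section{Preliminaries}\label{s-prel}

\noindent\textbf{Notation.}
\begin{itemize}
\item $G$ is a $2$-elementary group and $\widehat G$ is its character group, written additively.
\item Varieties over a field $F\supset\Bbbk$ are geometrically integral. Rational connectedness is meant over $\bar F$.
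\item A \emph{$G$-prime divisor} is the sum of a $G$-orbit of prime divisors over $F$. It is a \emph{mirror} if some element $g\neq1$ of $G$ fixes it pointwise.
\end{itemize}
Along a mirror, an invariant function has even order and an invariant form of top degree has odd order.

\medskip\noindent\textbf{Blocks.}
Suppose that $a_0,\dots,a_{2m}$ span $F^m$, as they do for a block. Put $P=\{\sum a_iy_i=0\}\simeq\PP^m$ and $H_i=\{y_i=0\}\subset P$. For $R\subset\{0,\dots,2m\}$ let $c(R)$ be the rank of the forms $y_i|_P$, $i\in R$. Call $R$ \emph{dependent} if $c(R)<|R|$, and a \emph{basis} if $c(R)=|R|=m+1$.

If $T$ is the complementary family of vectors $a_i$, then $c(R)=|R|-m+\rk T$. Hence $2c(R)-|R|=2\rk T+1-|T|$. The left side is automatically at least $2$ if $c(R)=m+1$ and $T\neq\emptyset$. So the condition defining a block is equivalent to
\begin{equation}\label{adm}
|R|\le 2c(R)-2\quad\text{for all dependent $R$ with $c(R)\le m$.}
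\end{equation}
It implies that the $H_i$ are distinct hyperplanes.

Now suppose only that the $H_i$ are distinct hyperplanes. The substitution $y_i=x_i^2$ makes the complete intersection $Q$ a finite flat cover of $P$. It is geometrically integral by Kummer theory, and smooth over the points lying on at most one $H_i$. So $Q$ is normal, $-K_Q$ is the hyperplane class, and $Q\to P$ is a $(\ZZ/2\ZZ)^{2m}$-cover branched along $\sum H_i$.

Consider a non-empty intersection of some $H_i$, and let $R$ index all the $H_i$ containing it. The valuation given by its blow-up ramifies in $Q$, and the inertia group changes the signs of the $x_i$, $i\in R$, simultaneously. The log discrepancy of this valuation for $(P,\frac12\sum H_i)$ is $c(R)-|R|/2$. Therefore the divisors above it have discrepancy
\begin{equation}\label{disc}
2c(R)-|R|-1
\end{equation}
over $Q$.

\begin{lemma}\label{block}
Suppose that the $H_i$ are distinct hyperplanes. Then $Q$ is terminal if and only if it is a block. In this case the matroid of the forms $y_i|_P$ is connected. In particular, for $i\ne i'$ there is a basis which contains $i$, omits $i'$, and remains a basis when $i$ is replaced by $i'$.
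\end{lemma}

\begin{proof}
If $Q$ is terminal, then \eqref{disc} gives \eqref{adm}. Conversely, blow up all intersections of the $H_i$ in order of increasing dimension \cite{DP}. The total transform of $\sum H_i$ has simple normal crossings, and its components meet only if their sets $R$ form a chain. The inertia elements along a chain are independent, so the induced cover is a resolution of $Q$. Its exceptional divisors have positive discrepancies by \eqref{adm} and \eqref{disc}.

Suppose that $\{0,\dots,2m\}=R\sqcup R'$, with both parts non-empty and $c(R)+c(R')=m+1$. Then $|R|\le2c(R)-1$ and $|R'|\le2c(R')-1$, so $2m+1\le2m$, which is absurd. Thus the matroid is connected, and any $i,i'$ lie in a common minimal dependent set. Remove $i'$ from this set and extend the rest to a basis.
\end{proof}

Blocks are therefore rationally connected \cite{Z}, and so are towers \cite{GHS}.

\section{Equivariant Euler characteristics}\label{s-euler}

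In this section we work over a field $F\supset\Bbbk$. Let $r=\rr(G)$, let $\Lambda=\mathbb F_2[\widehat G]$ be the representation ring of $G$ modulo $2$, and let $I$ be its augmentation ideal. A basis $\alpha_i$ of $\widehat G$ gives $\Lambda=\mathbb F_2[t_1,\dots,t_r]/(t_1^2,\dots,t_r^2)$, where $t_i=[\alpha_i]-1$. Hence the annihilator of $I^a$ is $I^{r+1-a}$. We identify $\widehat G$ with $I/I^2$ by $\alpha\mapsto[\alpha]-1$. For a coherent $G$-sheaf $\mathscr F$ on a projective scheme put
\[
\chi_G(\mathscr F)=\sum(-1)^q[H^q(\mathscr F)]\in\Lambda.
\]
The next lemma is a $K$-theoretic variant of arguments in \cite{H,KZ}.

\begin{lemma}\label{kill}
Let $G$ act on a projective scheme so that the stabilizers of geometric points have rank at most $h$. If the support of $\mathscr F$ has dimension at most $d$, then $I^{d+h+1}\chi_G(\mathscr F)=0$.
\end{lemma}

\begin{proof}
In the Grothendieck group of coherent $G$-sheaves modulo $2$, let $M_d$ be the $\Lambda$-submodule generated by the sheaves with support of dimension at most $d$. Let $Z$ be a reduced $G$-irreducible closed subscheme of dimension $d$, and let $H$ be the kernel of the action on $Z$. Decompose a $G$-sheaf on $Z$ according to the characters of $H$, and apply Galois descent for $G/H$. This shows that the sheaf is generically a sum of sheaves $\alpha\otimes\OO_Z$. Hence the classes $[\OO_Z]$ generate $M_d/M_{d-1}$ over $\Lambda$. Descent also shows that $([\alpha]-1)[\OO_Z]\in M_{d-1}$ if $\alpha$ is trivial on $H$.

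Choose the basis $\alpha_i$ so that all but at most $h$ of its members are trivial on $H$. Any non-zero monomial in the $t_i$ of degree $a>h$ involves one of these. Thus $I^aM_d\subset I^{a-1}M_{d-1}$ for $a>h$. Apply this $d+1$ times.
\end{proof}

Let $G$ act faithfully on a smooth projective rationally connected $n$-fold $X$. Stabilizers act faithfully on tangent spaces, so we may take $h=n$. Since $\chi_G(\OO_X)=1$, we recover the bound of \cite{KZ}:
\begin{equation}\label{KZ}
\rr(G)\le2n.
\end{equation}
Call a projective rationally connected $n$-fold with a faithful action of $G$ \emph{extremal} if $\rr(G)=2n$. On a smooth extremal variety, Lemma~\ref{kill} gives
\begin{equation}\label{codim}
\chi_G(\mathscr F)\in I^c\quad\text{if the support of $\mathscr F$ has codimension at least $c$.}
\end{equation}

For a $G$-prime divisor $E$ on such a variety, let $\psi(E)\in I/I^2=\widehat G$ be the class of $\chi_G(\OO_E)$. Extend $\psi$ linearly to invariant divisors. Any $G$-sheaf of generic rank one on $E$ is generically of the form $\alpha\otimes\OO_E$, so by \eqref{codim} it gives the same class.

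Let $f:X'\to X$ be a birational $G$-morphism of smooth extremal varieties. Applying \eqref{codim} to direct images, we see that $\psi$ is unchanged by strict transform and vanishes on $f$-exceptional divisors. So $\psi(E)$ depends only on the orbit of valuations defined by $E$. We call $E$ \emph{essential} if $\psi(E)\ne0$.

\begin{lemma}\label{psi}
Let $X$ be smooth and extremal.
\begin{enumerate}
\item For an invariant divisor $D$, the element $\chi_G(\OO_X(D))-1$ lies in $I$ and has class $\psi(D)$.
\item Every essential divisor is a mirror. In particular, there are finitely many of them.
\item The characters $\psi(E)$ of the essential divisors generate $\widehat G$, and their sum is zero.
\end{enumerate}
\end{lemma}

\begin{proof}
Assertion (i) follows from the sequences $0\to\OO_X(D-E)\to\OO_X(D)\to\OO_E(D)\to0$.

If $E$ is not a mirror, then $G$ acts generically freely on an equivariant resolution $\tilde E$ of $E$. Lemma~\ref{kill} with $d=h=n-1$ gives $\chi_G(\OO_{\tilde E})\in I^2$. Together with \eqref{codim}, this proves (ii).

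If $u$ is an eigenfunction with character $\alpha$, then $\OO_X(\dv u)\simeq\alpha\otimes\OO_X$, so $\psi(\dv u)=\alpha$. Every character occurs in this way. Finally, let $\omega\neq0$ be an invariant rational $n$-form. Serre duality and (i) give $\psi(\dv\omega)=0$. All mirrors have odd coefficients in $\dv\omega$, so (iii) follows.
\end{proof}

\begin{proposition}\label{terminal}
Let $X$ be extremal with terminal singularities. Then $\chi_G(\mathscr F)\in I^2$ for every $G$-sheaf supported in codimension at least $2$. Consequently, all essential divisors appear on $X$, and Lemma~\textup{\ref{psi}(i)} holds for invariant Weil divisors on $X$.
\end{proposition}

\begin{proof}
The consequences follow by taking direct images from a resolution. We prove the first assertion by induction on the dimension of the support. As in Lemma~\ref{kill}, it suffices to treat $\mathscr F=\OO_Z$, where $Z$ is reduced and $G$-irreducible.

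Take an equivariant log resolution $f:\tilde X\to X$ of the ideal of $Z$, obtained by blow-ups over $Z\cup\operatorname{Sing}X$. Let $E_i$ be the $G$-prime exceptional divisors. Write
\[
\mathscr I_Z\OO_{\tilde X}=\OO_{\tilde X}(-N),\qquad K_{\tilde X}=f^*K_X+\sum e_iE_i,\quad e_i>0.
\]
There is an invariant $\QQ$-divisor $\sum b_iE_i$, arbitrarily close to $N$, such that all $b_i>0$ and $-\sum b_iE_i$ is $f$-ample. We choose it so that the numbers $(e_i-l)/b_i$, for integers $-1\le l<e_i$, are pairwise distinct. For rational $t>0$ put
\[
D_t=\sum\lceil e_i-tb_i\rceil E_i.
\]
By Kawamata--Viehweg vanishing, $R^qf_*\OO(D_t)=0$ for $q>0$.

Let $U\subset X$ be the complement of those $f(E_i)$ that do not contain $Z$. Among the indices with $f(E_i)\supset Z$, let $i=1$ minimize $(e_i+1)/b_i$, and call the minimum $t_1$. Since our divisor is close to $N$, the divisor $E_1$ occurs in $N$. So $f(E_1)=Z$. Over $U$ we have $f_*\OO(D_t)=\OO_X$ for $0<t<t_1$, and $f_*\OO(D_{t_1})=\mathscr I_Z$.

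Put $t_0=e_1/b_1$. Then $0<t_0<t_1$, because $e_1>0$. At each of $t_0$ and $t_1$, only the coefficient of $E_1$ drops over $U$. Hence the sheaves $\mathscr A_\nu=\OO_{E_1}(D_{t_\nu}+E_1)$ satisfy
\[
Rf_*\mathscr A_0=0,\qquad Rf_*\mathscr A_1=\OO_Z\qquad\text{over }U.
\]
By induction, $\chi_G(\mathscr A_0)\equiv0$ and $\chi_G(\mathscr A_1)\equiv\chi_G(\OO_Z)$ modulo $I^2$. But both sheaves have rank one on $E_1$, so both give the class $\psi(E_1)$. Thus $\chi_G(\OO_Z)\in I^2$.
\end{proof}

\section{Actions on Fano varieties}\label{s-fano}

\begin{proposition}\label{fano}
Let $X$ be an extremal terminal Fano $n$-fold over $F\supset\Bbbk$. Assume that every invariant Weil divisor is $\QQ$-Cartier and numerically proportional to $K_X$. Then $X$ is a block, and $G$ is its group of sign changes.
\end{proposition}

\begin{proof}
\emph{Step 1: the mirrors.} Let $M$ be the group of invariant Weil divisors modulo divisors of invariant functions. Define $\deg:M\to\QQ$ by $D\equiv-(\deg D)K_X$. If $\deg D>-1$, the higher cohomology of $\OO_X(D)$ vanishes, so $h^0(D)$ is odd by Proposition~\ref{terminal}. Taking an eigenvector, we get an invariant member of $|D|$.

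It follows that no degree lies in $(-1,0)$, so $\deg M=\ZZ$. It also follows that every invariant divisor of degree $0$ is the divisor of an eigenfunction. Therefore $M\simeq\ZZ\oplus\widehat G$.

Let $N$ be the number of mirrors on $X$. Their coefficients modulo $2$ give a surjection $M/2M\to(\ZZ/2\ZZ)^N$, so $N\le2n+1$. Lemma~\ref{psi} and Proposition~\ref{terminal} give $N\ge2n+1$. So this surjection is bijective, and every $G$-prime divisor other than a mirror has even degree. An invariant member of $|{-}K_X|$ has degree $1$, and is therefore a mirror.

Number the mirrors $E_0,\dots,E_{2n}$ so that their degrees satisfy $1=d_0\le d_1\le\dots\le d_{2n}$. For $i\ge1$ choose eigenfunctions $x_i$ with $\dv x_i=E_i-d_iE_0$. A non-trivial squarefree monomial in the $x_i$ has odd order along some mirror. So the characters of the $x_i$ form a basis of $\widehat G$.

\emph{Step 2: the quotient.} The field $F(x_1,\dots,x_v)$ is the function field of a rationally connected variety with a faithful action of $(\ZZ/2\ZZ)^v$. By \eqref{KZ}, its transcendence degree $\tau_v$ is at least $v/2$. In particular $\tau_{2n}=n$. Let $c_1<\dots<c_n$ be the indices $v$ with $\tau_v=\tau_{v-1}$, and let $J$ be the set of the other $n$ indices in $\{1,\dots,2n\}$. Since $\tau_{c_j}=c_j-j$, we have $c_j\ge2j$.

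The form $\omega=\bigwedge_{i\in J}dx_i/x_i$ is non-zero and invariant. Its poles are simple and lie among $E_0$ and the $E_i$, $i\in J$. Its order along $E_{c_j}$ is odd, hence positive. Thus
\[
-1=\deg\dv\omega\ \ge\ -1-\sum_{i=1}^{2n}d_i+2\sum_{j=1}^n d_{c_j}\ \ge\ -1+\sum_{j=1}^n(d_{2j}-d_{2j-1})\ \ge\ -1 .
\]
Equality holds throughout, so
\begin{equation}\label{omega}
\dv\omega=-E_0-\sum_{i\in J}E_i+\sum_jE_{c_j},\qquad d_{c_j}=d_{2j}=d_{2j-1}.
\end{equation}
In particular, each degree occurs equally often among the $d_i$, $i\in J$, and among the $d_{c_j}$.

Put $V=X/G$ and $y_i=x_i^2$. Let $D_i\subset V$ be the image of $E_i$, so that $\dv y_i=D_i-d_iD_0$. Put $D=D_0+\sum_{i\in J}D_i$. By \eqref{omega}, the form $\bigwedge_{i\in J}dy_i/y_i$ has divisor $-D$. It has at most simple poles on every model. So $(V,D)$ is log canonical and $K_V+D\sim0$.

We use the following case of \cite[Theorem 1.2]{BMSZ}. A projective log canonical pair $(V,D)$ of dimension $n$ with $K_V+D\sim0$ is toric if $D$ is a sum of $n+1$ non-zero effective integral divisors whose classes span a group of rank one. Hence our pair is toric over $\bar F$.

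The $y_i$, $i\in J$, generate a subgroup of finite index in the character lattice, that is, in the group of units on $(V\setminus D)_{\bar F}$ modulo constants. So the Galois group of $F$ acts trivially on this lattice. By Hilbert's Theorem 90, each element of the lattice is represented by a function in $F(V)$. Its divisor is an integral combination of $D_0$ and the $D_i$, $i\in J$, so the function is a constant times a monomial in the $y_i$, $i\in J$. Thus these $y_i$ form a basis of the lattice. Reading off the rays of the fan, we get $V=\PP(1,(d_i)_{i\in J})$ with affine coordinates $y_i$, $i\in J$, on $V\setminus D_0$. Each $y_{c_j}$ is a polynomial of weighted degree $d_{c_j}$ in these coordinates.

\emph{Step 3: the weights.} Put $d=d_{2n}$. Let $w$ be the monomial valuation of $F(V)$ such that, for $i\in J$, we have $w(y_i)=-1$ if $d_i=d$ and $w(y_i)=0$ otherwise. Then $w(D_0)=1/d$. Moreover, $w(y_{c_j})\ge-1$, and $w(y_{c_j})=0$ if $d_{c_j}<d$.

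The valuation $w$ ramifies in $F(X)$. A divisor $E$ above it therefore satisfies
\[
\ord_Ex_i=w(y_i),\qquad \ord_EE_0=1/d,\qquad \ord_E\omega=-1.
\]
By \eqref{omega}, the form $\eta=\omega\prod_{i\in J}x_i/\prod_jx_{c_j}$ has divisor $-E_0$ on $X$, and $\ord_E\eta\le-1$. So the discrepancy of $E$ is at most $-1+1/d$. Since $X$ is terminal, $d=1$.

Thus $V=\PP^n$, the $D_i$ are distinct hyperplanes, and $X$ is the normalization of $V$ in $F(V)(\sqrt{y_1},\dots,\sqrt{y_{2n}})$. Lemma~\ref{block} completes the proof.
\end{proof}

In particular, a $G\QQ$-Fano threefold with $\rr(G)=6$ is an intersection of three quadrics. None of the non-Gorenstein cases left open in \cite[Sect.~5]{P14} occurs for such a threefold.

\section{$G$-equivariant minimal model program}\label{s-mmp}

We refer to \cite{BCHM,P21} for the equivariant minimal model program.

\begin{proposition}\label{exist}
The function field of an extremal variety over $\Bbbk$, together with the group $G$, comes from a tower.
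\end{proposition}

\begin{proof}
We argue by induction on the dimension. Pass to a terminal $G\QQ$-factorial $G$-Mori fiber space $X\to B$. Write $G=G_f\times G_B$, where $G_f$ is the kernel of the action on $B$. The base and the generic fiber are rationally connected. By \eqref{KZ}, they are extremal for $G_B$ and $G_f$ respectively. So $(\Bbbk(B),G_B)$ comes from a tower, possibly empty.

The semilinear action of $G_B$ descends the generic fiber to a $G_f$-variety over $\Bbbk(B)^{G_B}$. This variety satisfies the assumptions of Proposition~\ref{fano}. So it is a block, which we add to the tower.
\end{proof}

For a tower put $y_{j,i}=x_{j,i}^2$ and $y_{j,0}=1$. Let $P_j$ be the projective space over $F_{j-1}$ associated with $Q_j$, and let $H_{j,i}$ be its coordinate hyperplanes. The function field of $P_j$ is $F_j$.

\begin{lemma}\label{ess}
A tower has exactly $2n+s$ essential divisors $E_{j,i}$, where $1\le j\le s$ and $0\le i\le2m_j$. The valuations of $E_{j,i}$ restrict on $F_j$ to a positive multiple of $\ord_{H_{j,i}}$. The linear relations among the characters $\psi(E_{j,i})$ are generated by the $s$ relations $\sum_i\psi(E_{j,i})=0$.
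\end{lemma}

\begin{proof}
We use induction on $s$. Let $B$ be a smooth projective equivariant model of $L_{s-1}$, and let $G_B$ be the quotient of $G$ acting faithfully on it. The restriction of a divisorial valuation to $L_{s-1}$ is trivial or divisorial. So we may choose $B$ such that each essential divisor of $L$ dominates either $B$ or a divisor on $B$.

Take a projective $G$-model of $L$ over $B$ with generic fiber $Q=Q_s\otimes L_{s-1}$. Pass to a $G\QQ$-factorial terminal modification and run the equivariant minimal model program over $B$. The generic fiber does not change, because $Q$ is terminal and its quotient by $G$ is the projective space $P_s$. We obtain a terminal model $g:X\to B$ which is a $G$-Mori fiber space over a birational modification of $B$. Hence it is a $G$-Mori fiber space over an invariant open set $B^\circ\subset B$ whose complement has codimension at least $2$. All essential divisors appear on $X$ by Proposition~\ref{terminal}.

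Let $D\subset B$ be a $G$-prime divisor, and let $E\subset X$ be a $G$-prime divisor dominating it. Over $B^\circ$ the divisor $E$ is relatively numerically trivial, so it contains every fiber that it meets. Thus $E$ is unique. By Kawamata--Viehweg vanishing, $Rg_*\OO_X(-E)=\OO_B(-D)$ over $B^\circ$. Any $G$-sheaf on $B$ is a sum of twists of $G_B$-sheaves by characters. So \eqref{codim} on $B$ and Proposition~\ref{terminal} give $\psi(E)=\psi(D)\in\widehat{G_B}$. Therefore the vertical essential divisors correspond bijectively to the essential divisors of $B$, with the same characters.

A horizontal essential divisor is a mirror, so it lies over one of the $2m_s+1$ hyperplanes $H_{s,i}$. By Lemma~\ref{psi}(iii) for $L$ and $L_{s-1}$, the characters of these divisors have sum zero and generate $\widehat G/\widehat{G_B}$, which has rank $2m_s$. So all $2m_s+1$ divisors are essential, and the sum is the only relation among their characters modulo $\widehat{G_B}$.
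\end{proof}

\section{Conjugacy of towers}\label{s-conj}

Let $J=(J_1,\dots,J_s)$, where $J_j$ is a basis for the block $Q_j$. For each $j$, divide the $y_{j,i}$, $i\in J_j$, by one of them to get affine coordinates on $P_j$. Together these coordinates $u_1,\dots,u_n$ freely generate $F_s$ over $\Bbbk$. Put
\[
\Omega_J=\frac{du_1}{u_1}\wedge\dots\wedge\frac{du_n}{u_n}.
\]

\begin{lemma}\label{poles}
If $\Omega_J$ has a pole along a divisorial valuation $w$ of $F_s$, then the pole is simple and $w$ ramifies in $L$. If moreover $w$ is induced by $E_{j,i}$, then $i\in J_j$.
\end{lemma}

\begin{proof}
The poles of the invariant volume form of a torus are simple, and they occur only along toric divisors. So $w$ is monomial in the $u_l$ and is given by a primitive vector. Some $w(u_l)$ is odd and $u_l$ is a square in $L$, so $w$ ramifies.

The restriction of $w$ to $F_j$ is monomial in those $u_l$ that generate $F_j$. If $i\notin J_j$, then $\ord_{H_{j,i}}$ vanishes on all of them, and so it is not monomial.
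\end{proof}

\begin{proposition}\label{unique}
Any two towers defining the same pair $(L,G)$ are equivalent.
\end{proposition}

\begin{proof}
We use induction on the dimension and keep the above notation for the first tower. Let $F'$ be the fixed field over which the last block of the second tower is given. Let $P'$ be the associated projective space over $F'$, with coordinate hyperplanes $H'_i$. Its function field is $F_s=L^G$, and the $H'_i$ are the only prime divisors of $P'$ that ramify in $L$.

By Lemma~\ref{ess}, the divisors over the $H'_i$ form a minimal non-empty set of essential divisors whose characters have sum zero. Applying the same lemma to the first tower, we see that after renumbering they are $E_{e,0},\dots,E_{e,2m_e}$ for some $e$. In particular, $\dim P'=m_e$.

The form $\Omega_J$ defines a canonical divisor of $P'$, which has degree $-m_e-1$. By Lemma~\ref{poles}, this divisor is at least $-\sum_{i\in J_e}H'_i$. Comparing degrees, we get
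\begin{equation}\label{divO}
\dv_{P'}\Omega_J=-\sum_{i\in J_e}H'_i\qquad\text{for every }J.
\end{equation}
Fix $j$ and $i\ge1$. By Lemma~\ref{block}, we can choose $J$ and $\tilde J$ differing only in that $0\in J_j$ is replaced by $i$. Comparing divisors on $P_j$ gives
\[
z_{j,i}:=\Omega_J/\Omega_{\tilde J}=c_{j,i}\,y_{j,i},\qquad c_{j,i}\in F_{j-1}^*.
\]
Put $z_{j,0}=c_{j,0}=1$. By \eqref{divO},
\[
z_{j,i}\in F'\ \text{ for }j\ne e,\qquad \dv_{P'}z_{e,i}=H'_i-H'_0 .
\]
Since the $z_{j,i}$ generate $F_j$ over $F_{j-1}$, we obtain $F_{e-1}\subset F'$. The functions $y_{e,i}$ then identify $P'$ with $P_e\otimes F'$, and $H'_i$ with $H_{e,i}$. In particular, $F_e$ and $F'$ are linearly disjoint over $F_{e-1}$.

Suppose that $e<s$. We have $z_{e+1,i}\in F'$, and $y_{e+1,i}$ is a square in $L$. Hence $c_{e+1,i}$ has even order along all prime divisors of $P'$ other than the coordinate hyperplanes. The same then holds on $P_e$. Therefore
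\[
c_{e+1,i}=b_ih_i^2,\qquad b_i\in F_{e-1}^*,
\]
where $h_i$ is an element of $F_e^*$ times a monomial in the $x_{e,l}$. Apply modification (a), replacing $x_{e+1,i}$ by $h_ix_{e+1,i}$. The squares of the new coordinates are $z_{e+1,i}/b_i\in F'$. By linear disjointness, the space of $F_e$-linear relations among them is defined over $F_{e-1}$. So $Q_{e+1}$ is now defined over $F_{e-1}$, and modification (b) interchanges it with $Q_e$. The new field $F_e$ lies in $F'$, so the index $e$ increases by one.

We may thus assume that $e=s$. Linear disjointness then gives $F'=F_{s-1}$. The next-to-last fields of the two towers coincide, since each is the algebraic closure of $F'$ in $L$. The ratios of corresponding coordinates of the two last blocks are eigenfunctions with squares in $F'$, so they lie in $L_{s-1}$. Hence the last blocks differ by a modification (a). The inductive hypothesis for $L_{s-1}$ finishes the proof.
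\end{proof}

Towers are rationally connected, so Propositions~\ref{exist} and \ref{unique} prove Theorem~\ref{general}.

\begin{proof}[Proof of Corollary~\textup{\ref{cor}}]
The normalizer of $G$ permutes the essential divisors. The centralizer fixes each of them, because their characters are distinct. So for the first assertion it suffices to show that an element $\sigma$ of the normalizer fixing all essential divisors lies in $G$.

Apply the preceding proof to a tower and its image under $\sigma$. Here $e=s$. Hence $\sigma$ preserves $L_{s-1}$ and multiplies each $y_{s,i}$ by an element of $F_{s-1}^*$. By induction, $\sigma$ is trivial on $F_{s-1}$. So it induces a linear automorphism of $P_s$ preserving every $H_{s,i}$. This automorphism is trivial because the matroid is connected. Thus $\sigma$ is trivial on $L^G$, that is, $\sigma\in G$.

The partition is unchanged by modifications. Products of the rational blocks in Example~\ref{ex} below realize all partitions.
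\end{proof}

\section{Rational towers}\label{s-rat}

A block is not covered by lines. Indeed, it is terminal and a line has anticanonical degree $1$, whereas a general member of a covering family of rational curves has anticanonical degree at least $2$ on a resolution.

\begin{lemma}\label{rank4}
A block $Q$ of dimension $m$ over $\Bbbk$ which is cut out by $m$ quadrics of rank $4$ is rational.
\end{lemma}

\begin{proof}
Write the equations as $l_{j1}l_{j2}=l_{j3}l_{j4}$ with linear forms $l_{j\nu}$. The functions $t_j=l_{j1}/l_{j3}$ give a map $Q\dashrightarrow\mathbb A^m$. Its fiber through a general point lies in the linear space given by $l_{j1}=t_jl_{j3}$ and $t_jl_{j2}=l_{j4}$ for all $j$. This space is contained in $Q$, so it is a point. Hence the map is birational.
\end{proof}

\begin{example}\label{ex}
There are rational blocks over $\Bbbk$ in every dimension $m$. For $m=1$ this is clear. For $m\ge2$ and $j=0,\dots,m-1$, take a general diagonal quadric in $x_{2j},\dots,x_{2j+3}$, with indices modulo $2m+1$. Any $v$ of these equations, where $0<v<m$, involve at least $2v+2$ variables.

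Let $T$ be a non-empty set of columns of the coefficient matrix with $\rk T<m$. By K\"onig's theorem, its non-zero entries are covered by $a$ rows and $b$ columns, where $a+b=\rk T$. If $a=0$, then $|T|=b$. If $a>0$, apply the above count to the other $m-a$ rows to get $|T|\le 2a-1+b$. In both cases $|T|<2\rk T$. So we have a block, and it is rational by Lemma~\ref{rank4}.
\end{example}

\noindent\textbf{Conic bundles.}
From now on $X$ is a model of a three-dimensional tower. Rationality and conditions (C), (D), (F) are unaffected by extensions of algebraically closed fields. So we may assume that $\Bbbk=\mathbb C$.

Let $\beta\ne0$ be the Brauer class of a conic over the function field of a rational surface. There is a smooth projective model $S$ of the surface with the following properties. The curves along which $\beta$ has non-trivial residue form a simple normal crossing divisor $\Delta\ne\emptyset$, and the double covers given by the residues ramify exactly at the nodes of $\Delta$. To get $S$, first achieve simple normal crossings and then blow up the nodes where the covers are unramified. This can be done equivariantly for a finite group preserving $\beta$. The conic is then the generic fiber of a standard conic bundle over $S$ with discriminant $\Delta$; see \cite{AM,Sa} and \cite[\S3]{P18}.

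A \emph{Beauville curve} is a connected nodal curve $C$ with a double cover by a connected nodal curve, such that the covering involution fixes exactly the nodes and does not interchange their branches. We call $C$ \emph{Jacobian} if its principally polarized Prym variety is a product, possibly empty, of Jacobians of smooth curves. For a non-empty proper union of components $A\subset C$, let $\partial A$ be the number of points where $A$ meets the other components. This number is positive and even. We need three known facts.
\begin{itemize}
\item[(P1)] If the above conic bundle is rational, then $\Delta$ is connected and Jacobian. See \cite{AM,B77b,CG} and \cite[\S\S6--7]{P18}.
\item[(P2)] Let $\partial A=2$, and let $C'$ be obtained by removing $A$ and gluing the two points where it was attached. Then $C'$ is a Beauville curve whose Prym variety is a principally polarized direct factor of that of $C$ (\cite[Lemma 4.11]{B77a}, \cite[Corollary 3.16]{Sh}). So $C'$ is Jacobian if $C$ is.
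\item[(P3)] If $C$ is Jacobian and $\partial A\ge4$ for all $A$, then $C$ is hyperelliptic, trigonal, quasi-trigonal, or a plane quintic (\cite[Main Theorem]{Sh}; see also \cite[\S2]{CPS}).
\end{itemize}
A quasi-trigonal curve is a hyperelliptic curve with two smooth points glued. In the first three cases of (P3), the normalization of $C$ has a morphism of total degree at most $3$ to $\PP^1$. This morphism is finite, since the union $A$ of the components contracted to one point would have $\partial A\le3$. In particular, $C$ has at most three components in these cases.

\begin{lemma}\label{curve}
Let $\Gamma\simeq(\ZZ/2\ZZ)^4$ act on a Beauville curve $C$, freely on a dense open subset. Then $C$ is not Jacobian. \textup(The action need not lift to the double cover.\textup)
\end{lemma}

\begin{proof}
Take a counterexample with the fewest components. Stabilizers of points on the normalization $\hat C$ are cyclic, so all orbits on $\hat C$ have length $8$ or $16$.

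Suppose that $\partial A=2$ for some $A$, and take such an $A$ minimal under inclusion. If $A'\ne A$ is a translate of $A$, then
\[
\partial(A\setminus A')+\partial(A'\setminus A)\le\partial A+\partial A'=4,
\]
where the differences are taken on sets of components. By minimality, $A$ and $A'$ have no common component.

If the translates of $A$ do not cover $C$, remove them one by one using (P2). Each chain of translates is replaced by a node, so $\Gamma$ acts on the resulting curve. This is a smaller counterexample. If the translates cover $C$, they form a cycle, and $\Gamma$ acts through a dihedral group on the branches at the connecting nodes. Then a subgroup of rank at least $2$ fixes a point of $\hat C$, which is impossible.

So (P3) applies. By the Hurwitz formula, $\deg K_{\hat C}$ is divisible by $8$. So is the number of branches at the nodes. Hence $8$ divides $2p_a(C)-2$, and $C$ is not a plane quintic. Thus there is a finite morphism $\hat C\to\PP^1$ of degree at most $3$.

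There are at most three components. So each of them has a faithful action of a group of rank at least $3$, and is not rational. Each therefore has degree at least $2$ over $\PP^1$, and $\hat C$ is irreducible. Its genus is congruent to $1$ modulo $4$. A $2$-elementary group acting faithfully on an elliptic curve has rank at most $3$, so the genus is at least $5$. By the Castelnuovo--Severi inequality, the pencil of degree $2$ or $3$ is unique. So $\Gamma$ acts on $\PP^1$ with kernel of order at most $2$. This gives $\rr(\Gamma)\le3$, a contradiction.
\end{proof}

\begin{proposition}\label{caseC}
If $m_s=1$, then $X$ is rational if and only if \textup{(C)} holds.
\end{proposition}

\begin{proof}
The field $L_{s-1}$ is the function field of a rationally connected, hence rational, surface. So (C) implies rationality.

Suppose that (C) fails, and let $\beta\ne0$ be the class of the conic. The group $\Gamma=\operatorname{Gal}(L_{s-1}/F_{s-1})\simeq(\ZZ/2\ZZ)^4$ acts on $S$ and $\Delta$. The coefficients of the conic are $\Gamma$-invariant, so they have even order along all mirrors. Hence no mirror lies in $\Delta$. By (P1) and Lemma~\ref{curve}, $X$ is not rational.
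\end{proof}

In the other two cases we use a classical conic bundle structure; cf.\ \cite[1.4.4]{B77b}. For a block $Q$ and $\lambda\in\PP^{m-1}$, put $\ell_i(\lambda)=\lambda\cdot a_i$ and $q_\lambda=\sum\ell_i(\lambda)x_i^2$.

\begin{lemma}\label{cb}
Let $Q$ be a block of dimension $m\in\{2,3\}$ over $F$ whose smooth locus contains a linear space $\Pi=\PP(U)$ of dimension $m-2$. Then $Q$ is birational over $F$ to a conic bundle over $\PP^{m-1}$ whose generic fiber is given by a ternary form Witt equivalent to $q_\lambda$.
\end{lemma}

\begin{proof}
Since $Q$ is smooth along $\Pi$, we have $U\cap\ker q_\lambda=0$ for all $\lambda$. So the spaces $U^\perp/U$ form a vector bundle of rank $3$ with a quadratic form. This form has corank $0$ generically and at most $1$ in codimension one. The associated conic bundle $W$ is thus irreducible of dimension $m$. It parametrizes the pairs $(\lambda,\Pi')$ with $\Pi\subset\Pi'\subset\{q_\lambda=0\}$ and $\dim\Pi'=m-1$.

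Let $\Pi'$ be spanned by $\Pi$ and a general point $x\in Q$. On $\Pi'$, each of the $m$ equations of $Q$ is the equation of $\Pi$ times a linear form. The common zeros of these $m$ linear forms make up a linear subspace of $Q$ through $x$, which must be $\{x\}$. So the forms satisfy exactly one linear relation $\lambda$, and $\Pi'$ determines $x$. The map $x\mapsto(\lambda,\Pi')$ is therefore birational onto $W$.
\end{proof}

The residue of this conic at a discrete valuation $v$ with uniformizer $\pi$ is computed as follows. Dehomogenize the $\ell_i$ and split them into two sets according to the parity of $v(\ell_i)$. Let $\ell$ be the product over the set of even cardinality. Then
\begin{equation}\label{res}
\text{the residue is the square class of the reduction of }\ \ell\pi^{-v(\ell)}.
\end{equation}
Indeed, as $-1$ is a square, this expression depends only on the Witt class of the form, and for a ternary form it is the usual residue.

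\begin{proposition}\label{caseD}
If $m_s=2$, then $X$ is rational if and only if \textup{(D)} holds.
\end{proposition}

\begin{proof}
Here $s=2$, and $L_1$ is the function field of $B\simeq\PP^1$ with an action of $\Gamma\simeq(\ZZ/2\ZZ)^2$. By the Tsen--Lang theorem, $Q_2$ has an $L_1$-point, so Lemma~\ref{cb} applies over $L_1$. By \eqref{res}, the residues on $\PP^1_{L_1}$ are the $\delta_i$ at the five points $\ell_i=0$, and they are trivial elsewhere.

If (D) holds, the relatively minimal conic bundle over $\PP^1_{L_1}$ has an $L_1$-point and at most three degenerate fibers. By Iskovskikh's theorem (see \cite[\S5]{P18}), it is rational over $L_1$. So $X$ is rational.

Now suppose that (D) fails and $X$ is rational. The class $\beta$ on $B\times\PP^1$ is $\Gamma$-invariant, so we may choose an equivariant model $S\to B\times\PP^1$. By (P1), the curve $\Delta$ is connected and Jacobian. Its components dominating $B$ are four or five $\Gamma$-invariant sections $\Delta_i=\{\ell_i=0\}$. The other components, which we call vertical, form a forest of smooth rational curves.

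The double cover of $\Delta_i$ is given by $\sqrt{\delta_i}$, and $\delta_i\in L_1^\Gamma$. So it ramifies only over points of $B$ with trivial stabilizer. Since $\Delta$ is connected, all its nodes and vertical components lie over such points. Using (P2), remove all vertical components with exactly two nodes. We get a Jacobian curve $C$ with a $\Gamma$-equivariant map to $B$.

We claim that $\partial A\ge4$ for all $A\subset C$. If $A$ or its complement consists of $a$ vertical components, then $\partial A\ge4a-2(a-1)\ge4$. Otherwise some section in $A$ is joined to some section outside $A$ by a node or by a chain of vertical components. The four translates of this connection lie over distinct points of $B$ and join the same two sections. Each contributes to $\partial A$, which proves the claim.

Since $C$ has at least four components, (P3) shows that it is a plane quintic. Any two components of such a quintic meet in one or two points. But the intersection of two of our sections in $C$ is a union of free $\Gamma$-orbits. This is a contradiction.
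\end{proof}

\begin{proposition}\label{caseF}
If $m_s=3$, then $X$ is rational if and only if \textup{(F)} holds.
\end{proposition}

\begin{proof}
Here $X=Q$ is a block over $\Bbbk$. If (F) holds, apply Lemma~\ref{rank4}. Suppose that it fails.

We first find a line in the smooth locus of $Q$. Let $x$ be a singular point. The vectors $a_i$ with $x_i\neq0$ are dependent and have rank at most $2$. So they form a triple of rank $2$, and there are finitely many such $x$. On the projective tangent space at $x$, the three corresponding coordinates are proportional to those of $x$. Hence every line on $Q$ through $x$ has a point where these coordinates vanish. There are finitely many such points on $Q$, because the other four $a_i$ have rank $3$. So only finitely many lines meet the singular locus. The lines on an intersection of three quadrics in $\PP^6$ form a family of dimension at least one, and thus Lemma~\ref{cb} applies.

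The seven lines $\ell_i=0$ in $\PP^2$ are distinct, and no four are concurrent. Their triple points are the quadrics of rank $4$ in the net, so by assumption they are collinear. Three triple points on a line outside the arrangement would require nine lines. So either there are at most two triple points, or there are three and they lie on one of the seven lines.

Let $S$ be the blow-up of the triple points. By \eqref{res}, the residues along the exceptional curves are trivial. The cover of each line ramifies exactly at the double points of the arrangement on it. Thus $\Delta$ consists of the strict transforms of the lines carrying a double point. Its dual graph is obtained from the complete graph on seven vertices by deleting the edges of one triangle for each triple point and discarding isolated vertices.

At most one line carries two or more triple points. If it carries three, it is absent from $\Delta$. If it carries two, we remove it by (P2). In all cases we get a connected curve $C$ with six or seven components. Its dual graph contains a spanning simple graph with all valences at least $4$. For $a\le3$, a set of $a$ vertices is joined to its complement by at least $a(5-a)\ge4$ edges. So $\partial A\ge4$ for all $A$.

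The curves in (P3) have at most five components, so $C$ is not Jacobian. By (P1) and (P2), $X$ is not rational.
\end{proof}

\end{document}
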